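\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=430pt,top=80pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the non-uniqueness of solutions to the vectorial total variation flow and the parabolic $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the vector-valued total variation flow in $\R^n$, $n\ge3$, has a continuum of bounded solutions for certain smooth initial values that decay at infinity. The same holds for the parabolic $p$-Laplace system if $p$ is close to one. No external force is present. For the total variation flow in dimensions $n\ge2$ we find all exponents $1\le q<\infty$ for which initial values in $L^q$ determine the solution. The proof combines a spiral wave that changes its scale without dissipation with a method for replacing a force by initial values.
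\end{abstract}

\section{Introduction}

This paper is concerned with the initial value problem for the systems
\[
  \partial_tu-\Div\bigg(\frac{Du}{|Du|}\bigg)=0
  \qquad\mbox{and}\qquad
  \partial_tu-\Div\big(|Du|^{p-2}Du\big)=0,\quad 1<p<2,
\]
where $u\colon\Omega\times(0,\infty)\to\R^N$ and $\Omega$ is either $\R^n$ or a bounded domain. The first one is the total variation flow, which we regard as the case $p=1$. Both are gradient flows of convex functionals, so that initial values in $L^2$ generate a unique solution, see Brezis \cite{Br}. In this setting it is well understood what a solution should be. Kinnunen and Scheven \cite{KS} proved that the variational and the weak formulation of the scalar total variation flow agree. More general problems of linear growth have been treated by Elenius \cite{El} and, for systems, by Meyer \cite{Me}.

If $N=1$, the restriction to $L^2$ is unnecessary. Andreu, Ballester, Caselles and Maz\'on \cite{ABCM} developed a theory of entropy solutions for data in $L^1$, see also \cite{ACM} and the recent work of Latorre and Segura de Le\'on \cite{LS}. Bellettini, Caselles and Novaga \cite{BCN} proved that the total variation flow in $\R^n$ is uniquely solvable for all data in $L^1_{\rm loc}$. DiBenedetto and Herrero \cite{DH} obtained the corresponding result for nonnegative solutions when $1<p<2$. Thus singular diffusion equations need no growth condition at infinity. Even for the heat equation, where Tychonoff \cite{Ty} showed that such a condition is needed, bounded solutions are unique.

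For $N\ge2$ the interior regularity theory of the $p$-Laplace system parallels the scalar one \cite{Di}, and solutions with data outside $L^2$ have been constructed, for example by Crispo, Grisanti and Maremonti \cite{CGM}. The scalar uniqueness proofs, however, rest on the order structure of $\R$. The purpose of this paper is to show that their conclusions are false for systems. To our knowledge, no such examples were known.

In Theorem~\ref{thm:main} below we construct, for $n\ge3$ and $N\ge2$, smooth initial values that decay at infinity together with all derivatives, from which a continuum of bounded solutions to the total variation flow emanates. Theorem~\ref{thm:p} gives the same conclusion for the $p$-Laplace system with $p$ close to one. Theorem~\ref{thm:class} settles the uniqueness question for the total variation flow in $L^q$, $1\le q<\infty$, for all $n,N\ge2$. Uniqueness holds precisely in the cases
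\[
  q=2\quad\mbox{if }\Omega=\R^n,\ n\ge3,
  \qquad\qquad
  q\ge2\quad\mbox{if $\Omega=\R^2$ or $\Omega$ is bounded}.
\]
All our solutions follow the $L^2$-semigroup for positive times, and all are limits of semigroup solutions whose initial values converge in $L^q$. Hence no definition of solution that is stable under approximation of the data can restore uniqueness. We do not treat $n=1$, and we do not determine the optimal range of $p$.

The construction has two steps. We identify $\R^2$ with $\C$. A flux $Y$ that is pointwise orthogonal to $D\psi$, such as the Schr\"odinger flux $iD\psi$, moves $\psi$ without changing its $L^2$-norm. In the first step we use this to find a wave that arrives from spatial infinity in finite time, or emerges from a hyperplane. Under a suitable force, the system is solved up to a small error both with and without the wave. In the second step we remove the force. We replace it by many small peaks in the initial values, each of which releases a flux in a prescribed direction until a prescribed time. The errors are summable over the scales, and the $L^2$-theory then provides exact solutions.

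Several ingredients have predecessors. The role of the angle between flux and gradient for $L^q$-contractivity is known from linear equations with complex coefficients, see Cialdea and Maz'ya \cite{CM}. Mooney \cite{Mo} used spiralling self-similar maps to produce singularities of parabolic systems. The use of a force to obtain non-uniqueness is familiar from fluid dynamics, see Albritton, Bru\'e and Colombo \cite{ABC}. The idea that many small inclusions create an additional term in an equation comes from homogenization, see Cioranescu and Murat \cite{CiM}.

\section{Preliminaries}

\subsection{The energy functionals}

Throughout, $n\ge2$, $N\ge2$ and $1\le p<2$. The set $\Omega$ is $\R^n$ or a bounded Lipschitz domain. Matrices carry the Euclidean norm and scalar product, and $\C$ is identified with the first two coordinates of $\R^N$. We write $\omega$ for the area of the unit sphere in $\R^n$ and $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. The expression $\tau_+^0$ denotes the characteristic function of $\{\tau>0\}$.

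Maps in $H:=L^2(\Omega,\R^N)$ are extended by zero, which corresponds to homogeneous Dirichlet conditions. For $v\in H$ we set
\[
  \F_1(v):=\|Dv\|(\R^n),
  \qquad
  \F_p(v):=\tfrac1p\int_{\R^n}|Dv|^p\dx\quad\mbox{for }p>1,
\]
with the value $\infty$ if $Dv$ is not a finite measure or not in $L^p$, respectively. The density of the absolutely continuous part of $Dv$ is denoted by $\nabla v$.

The functional $\F_p$ is convex, lower semicontinuous and densely defined. Its subdifferential generates a contraction semigroup $\Sg_t$ on $H$ whose orbits are locally Lipschitz for $t>0$, cf.\ \cite[Thm.~3.2]{Br}. Composition with a $1$-Lipschitz map of $\R^N$ that fixes the origin does not increase $\F_p$. By \cite[Thm.~4.4]{Br} this implies
\begin{equation}\label{Lq}
  \|\Sg_tv\|_q\le\|v\|_q\qquad\mbox{for }1\le q\le\infty.
\end{equation}

\subsection{The duality gap}

A field $z\in L^{p'}(\R^n,\R^{N\times n})$ is called \emph{admissible} if $\Div z\in L^2$ and, in the case $p=1$, if $|z|\le1$. For such fields and $v\in H$ we define
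\[
  \Gamma(\xi,z):=\tfrac1p|\xi|^p+\tfrac1{p'}|z|^{p'}-z\cdot\xi,
  \qquad
  \G(v,z):=\F_p(v)+\tfrac1{p'}\|z\|_{p'}^{p'}+\int_{\R^n}v\cdot\Div z\dx.
\]
The middle terms are omitted if $p=1$. Young's inequality gives $\Gamma\ge0$.

\begin{lemma}\label{lem:gap}
For $v,g\in H$ and admissible $z$ we have $\G(v,z)\ge0$ and
\begin{equation}\label{gap-sum}
  \G(v+g,z)\le2\G(v,z)+2\F_p(g),
  \qquad
  \Gamma(\xi+\eta,z)\le2\Gamma(\xi,z)+2|\eta|^p.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in C_0^\infty(\R^n)$ we have $\G(v,z)=\int\Gamma(Dv,z)\dx\ge0$. If $\F_p(v)<\infty$, then $v\in L^{np/(n-p)}$ by Sobolev's inequality. Cutting off and mollifying therefore approximates $v$ in $L^2$ with convergence of the energies. This proves the first claim. The estimates \eqref{gap-sum} follow from $|\xi+\eta|^p+|\xi-\eta|^p\le2|\xi|^p+2|\eta|^p$ and its analogue for $\F_p$, since $\G(v-g,z)\ge0$ and $\Gamma(\xi-\eta,z)\ge0$.
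\end{proof}

\section{The notions of solution and approximate solution}

We use the variational inequality on the time slices, as in \cite{KS}.

\begin{definition}[Solution]\label{def:sol}
A map $u\in W^{1,2}_{\rm loc}((0,\infty);H)$ is a solution if
\begin{equation}\label{VI}
  \F_p(u(t))\le\int_{\Omega\times\{t\}}\partial_tu\cdot(v-u)\dx+\F_p(v)
\end{equation}
for a.e.\ $t>0$ and every $v\in H$. It has the initial values $u_o$ in $L^q$ if $u_o\in L^q(\Omega,\R^N)$ and $\|u(t)-u_o\|_q\to0$ as $t\downarrow0$.
\end{definition}

\begin{remark}
Solutions are exactly the maps with $u(t)=\Sg_{t-s}u(s)$ for $0<s<t$. For $p>1$ they are weak solutions in the usual sense. For $p=1$ they are weak solutions in the sense of the Anzellotti pairing. For bounded domains see \cite{KS,Me}. If $\Omega=\R^n$, then by Lemma~\ref{lem:gap} $\F_1$ is the support function of the closed convex set of divergences of admissible fields. Hence \eqref{VI} yields an admissible $z(t)$ with $\partial_tu=\Div z$ and $\G(u,z)=0$.
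\end{remark}

We measure errors by the duality gap, in the spirit of Brezis and Ekeland \cite{BE}.

\begin{definition}[Approximate solution]
A map $w\in W^{1,2}_{\rm loc}((0,T];H)$ is an approximate solution if there are admissible fields $z(t)$ with
\[
  \int_0^T\big(\G(w,z)+\|\partial_tw-\Div z\|_2\big)\dt<\infty.
\]
\end{definition}

The point of the next lemma is that $w(t)$ need not converge, or even stay bounded, in $L^2$ as $t\downarrow0$.

\begin{lemma}\label{lem:shadow}
Let $w$ be an approximate solution and $g\in H$. Then
\begin{equation}\label{limit}
  u(t):=\lim_{s\downarrow0}\Sg_{t-s}(w(s)+g)
\end{equation}
exists in $H$ and is a solution with $\|u(t)-w(t)-g\|_2\to0$ as $t\downarrow0$. If $w+g$ is bounded, so is $u$. If $w(t)+g\to u_o$ in $L^q$ for some $1\le q<\infty$, then $u$ has the initial values $u_o$ in $L^q$.
\end{lemma}

\begin{proof}
First let $g=0$ and put $u_s(t)=\Sg_{t-s}w(s)$. Inequality \eqref{VI} with $v=w(t)$ and the bound $\G(u_s,z)\ge0$ give
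\begin{align*}
  \tfrac12\tfrac{\mathrm d}{\mathrm dt}\|u_s-w\|_2^2
  &\le\F_p(w)-\F_p(u_s)-\int\partial_tw\cdot(u_s-w)\dx\\
  &\le\G(w,z)+\|\partial_tw-\Div z\|_2\,\|u_s-w\|_2.
\end{align*}
For $s\le t\le T$ it follows that
\[
  \|u_s(t)-w(t)\|_2\le\varepsilon(t):=\Big(2\int_0^t\G(w,z)\dd\tau\Big)^{1/2}+2\int_0^t\|\partial_tw-\Div z\|_2\dd\tau .
\]
By contractivity, $\|u_{s'}(t)-u_s(t)\|_2\le\varepsilon(s)$ for $s'<s<t$. Hence the limit \eqref{limit} exists. It satisfies $u(t)=\Sg_{t-s}u(s)$ and $\|u(t)-w(t)\|_2\le\varepsilon(t)\to0$.

If $g\in C_0^\infty(\Omega)$, then $w+g$ is an approximate solution by \eqref{gap-sum}. A general $g\in H$ is reached by approximation, because $\Sg_t$ is a contraction.

Finally, \eqref{Lq} and Fatou's lemma give $\|u(t)\|_q\le\liminf_{s\downarrow0}\|w(s)+g\|_q$ for $1\le q\le\infty$. This proves the claim on boundedness. In the last claim we have $u(t)\to u_o$ in measure and $\|u(t)\|_q\le\|u_o\|_q$, which implies convergence in $L^q$.
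\end{proof}

\section{Replacing a force by initial values}

\subsection{Point sources}

We need small scalar solutions that release a known flux until they vanish. In the next lemma $\tau$ is the remaining lifetime and $\rho=|x|$. For $p=1$ we use the well-known evolution of a ball \cite{BCN}. For $p>1$ we use self-similar solutions with anomalous exponents. Such solutions were found by King \cite{Ki} and Peletier and Zhang \cite{PZ} for the fast diffusion equation; for the $p$-Laplace equation see \cite{BV,ISV}. We include a proof of what we need.

\begin{lemma}\label{lem:source}
There is $p_1=p_1(n)\ge1$, with $p_1>1$ if $n\ge3$, such that the following holds for $1\le p\le p_1$ with constants $\beta\in[0,n+1]$ and $C$ depending on $n,p$. For $0<r\le1$ there is a function $U\ge0$ on $\R^n\times(-\infty,1]$ that is radially nonincreasing, vanishes for $\tau\le0$ and is Lipschitz in $\tau$ with values in $L^2$. With
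\[
  M(\rho,\tau):=\int_{B_\rho}\partial_\tau U\dx,
  \qquad
  b:=-\frac{M}{\omega\rho^{n-1}}\frac x\rho,
\]
so that $\Div b=-\partial_\tau U$, it has the following properties.
\begin{enumerate}
\item[(i)] If $p=1$, then $U=\frac nr\tau_+\chi_{B_r}$. If $p>1$, then $U(\cdot,\tau)\in C^1$ and $b=|DU|^{p-2}DU$.
\item[(ii)] $U\le Cr^{-2}$ and $0\le M\le\omega r^{n-1}\tau_+^\beta$.
\item[(iii)] For $\rho>r$ we have $|DU|\le(r/\rho)^{n-1}$, $0\le\partial_\tau U\le Cr$ and $\omega r^{n-1}\tau_+^\beta-M\le Cr^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=1$ all claims hold with $\beta=0$. Let $n\ge3$ and let $p>1$ be close to one. For $\kappa\in[0,1]$ we consider the decreasing function $W$ with $W(0)=1$ and
\[
  J:=\rho^{n-1}|W'|^{p-1},\qquad J'=\rho^{n-1}(W+\kappa\rho|W'|),\qquad J(0)=0.
\]
Equivalently,
\begin{equation}\label{volterra}
  J+\kappa\rho^nW=(1+n\kappa)\int_0^\rho s^{n-1}W\dd s.
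\end{equation}
Since $\frac1{p-1}\ge1$, the contraction principle gives a unique solution, which depends continuously on $\kappa$. It exists for all $\rho$ or beyond the first zero of $W$, where $W'<0$. While $W>0$, we put $X=\rho|W'|/W$ and $V=\rho J'/J$. With a dot for $\rho\frac{\mathrm d}{\mathrm d\rho}$, we have
\[
  \frac{\dot X}X=1+X+\frac{V-n+1}{p-1},
  \qquad
  \frac{\dot V}V=n-X-V+\frac{\kappa\dot X}{1+\kappa X},
\]
and $(X,V)\to(0,n)$ as $\rho\downarrow0$.

As long as $X\le n+1$ and $V\ge n-\frac12$, we have $2(p-1)\dot X\ge X$. Hence $\log V+2(p-1)X$ is nondecreasing wherever $V\le n$, and so $V\ge ne^{-2(p-1)(n+1)}>n-\frac12$. Therefore $X$ increases until it crosses the level $n+1$ transversally, at some radius $\rho_\kappa$.

Let $\mathcal A$ be the set of $\kappa$ for which $X>n+1$ between $\rho_\kappa$ and a first zero of $W$. Let $\mathcal B$ be the set of $\kappa$ for which $X$ returns to $n+1$ while $W>0$. If $X=n+1$ and $\dot X=0$, then $\dot V<0$ and $\ddot X<0$. The first return is thus transversal, and $\mathcal A$ and $\mathcal B$ are disjoint open subsets of $[0,1]$.

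For $\kappa=1$ we have $\dot V/V=n-V+\frac X{1+X}\frac{V-n+1}{p-1}$. Thus $V>n-1$ and $\dot X\ge X(1+X)$ throughout, so $X$ blows up and $1\in\mathcal A$. For $\kappa=0$, Pohozaev's identity reads
\[
  \Big(\rho^n\big(\tfrac{p-1}p|W'|^p+\tfrac12W^2\big)-\tfrac{n-p}pWJ\Big)'=\big(\tfrac n2-\tfrac{n-p}p\big)\rho^{n-1}W^2 .
\]
The right-hand side is negative if $p<\frac{2n}{n+2}$, so $W$ has no zero and $0\notin\mathcal A$. By connectedness there is $\kappa\notin\mathcal A\cup\mathcal B$. For this value $W>0$ everywhere and $X>n+1$ beyond $\rho_\kappa$. Hence $W\le C\rho^{-n-1}$, and $J$ increases to a finite limit by \eqref{volterra}.

With $a=(2-p+p\kappa)^{-1}$ and $\ell>0$, the function
\[
  U=(a\ell^p)^{-\frac1{2-p}}\,\tau^a\,W\big(\rho\,\ell^{-1}\tau^{-\kappa a}\big),\qquad\tau>0,
\]
solves $\partial_\tau U=-\Div(|DU|^{p-2}DU)$. This gives (i). As $\rho\to\infty$, the flux $M$ increases to a constant multiple of $\ell^{\,n-\frac p{2-p}}\tau^\beta$, where
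\[
  \beta=a\big(p-1+(n-p)\kappa\big)\in[p-1,n+1].
\]
We choose $\ell$ so that this limit equals $\omega r^{n-1}\tau^\beta$. Then (ii) holds for $p$ close to one. The quantity $\|\partial_\tau U\|_2^2$ is a multiple of $\tau^{a(2p-2+(n-2p)\kappa)}$ and hence bounded. For $\rho>r$, (i) and (ii) give
\[
  |DU|\le\tau^{\frac\beta{p-1}}(r/\rho)^{\frac{n-1}{p-1}}\le\tau(r/\rho)^{n+2}.
\]
It follows that $U\le\tau r(r/\rho)^{n+1}$ and $0\le\partial_\tau U=\frac a\tau(U+\kappa\rho|DU|)\le Cr(r/\rho)^{n+1}$. Integrating the last bound over $\R^n\setminus B_\rho$ completes the proof of (iii).
\end{proof}

\subsection{The construction in a cube}

Two features of the next lemma are essential. The map $d$ depends only on the force, and the exponent $C_0$ depends only on the dimension.

\begin{lemma}\label{lem:cube}
Let $1\le p\le p_1$, $Q=(0,1)^n$ and $\Lambda\ge1$. There are $C_0=C_0(n)$ and constants $C,\delta_0>0$ depending on $n,N,p,\Lambda$ with the following property. Let $0<\delta\le\delta_0$, and let $f\in C^\infty(\overline Q\times(0,\infty),\R^N)$ satisfy
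\begin{equation}\label{hyp-f}
  f=0\ \mbox{ for }t\ge1,\qquad |D^k_{x,t}f|\le\Lambda t^{-k}\ \mbox{ for }0\le k\le n+4.
\end{equation}
Then there is a Lipschitz map $d\colon[0,\infty)\to L^2(Q,\R^N)$, supported in a compact subset of $Q$ and vanishing for $t\ge1$, with $|d|+\|Dd(t)\|(Q)\le\delta^{-C_0}$, such that the following holds. Let $\varphi,\zeta$ be smooth on $\overline Q\times(0,1]$ with $\partial_t\varphi-\Div\zeta=f$ and
\begin{equation}\label{hyp-zeta}
  |D\varphi|+|\zeta|+|\Div\zeta|\le\Lambda,\qquad\mbox{and}\qquad|\zeta|\le1-3\delta\ \mbox{ if }p=1.
\end{equation}
Put $w=\varphi+d$. Then there are bounded fields $z(t)$ on $Q$ such that the extension of $z-\zeta$ by zero has divergence in $L^2(\R^n)$ and
\begin{equation}\label{cube-est}
  \|\partial_tw-\Div z\|_{L^2(Q\times(0,1))}\le C\delta,
  \qquad
  \int_Q\Gamma(\nabla w,z)\dx\le\int_Q\Gamma(D\varphi,\zeta)\dx+C\delta
\end{equation}
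for $0<t\le1$. If $p>1$, then $d(t)$ is Lipschitz in $x$. If $p=1$, then $|z|\le1$, $\nabla d=0$ and
\begin{equation}\label{calib}
  \|Dd\|(Q)+\int_Qd\cdot\Div z\dx=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Decomposition of the force.}
Multiplying $f$ by a smooth function of $t/\delta^2$, we obtain $\tilde f$ with $\tilde f=0$ for $t\le\delta^2$ and $\tilde f=f$ for $t\ge2\delta^2$. For a suitable constant $c_\beta$, the Beta integral and Taylor's formula give
\[
  \tilde f(x,t)=\int_0^1(\tau-t)_+^\beta\,g(x,\tau)\dd\tau,
  \qquad
  g(x,\tau):=c_\beta\int_0^\infty s^{n+1-\beta}(-\partial_t)^{n+3}\tilde f(x,\tau+s)\dd s.
\]
For small $\delta$ we have $\|g\|_{C^1}\le C\delta^{-2n-8}\le L:=\delta^{-2n-9}$.

\emph{Step 2: The sources.}
Let $K$ be an even integer between $L\delta^{-2}$ and $2L\delta^{-2}$. We divide $Q$ into cubes $P$ of side $1/K$ with centres $x_P$. We divide each $P$ into $K^n$ cells of side $h=K^{-2}$, which we group into $I=K^n/2$ pairs. Both cells of the $i$-th pair receive the lifetime $i/I$. They also receive unit vectors $e$ and $e'$ with $L(e+e')=g(x_P,i/I)$, which exist because $N\ge2$. In this way the $k$-th cell has a centre $x_k$, a lifetime $\tau_k$ and a unit vector $e_k$.

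We define radii $r<r_1<r_2$ by
\[
  \omega r^{n-1}=2Lh^n,\qquad r^{n-1}=\delta r_1^{n-1}=\delta^2r_2^{n-1}.
\]
For small $\delta$ we have $r\ge h^2$ and $(r_2/h)^{n-1}\le C/K\le\delta^2$. In particular $r_2<h/4$, and the balls $B_{r_2}(x_k)$ have total measure at most $C\delta^2$.

Let $U,b,M$ be given by Lemma~\ref{lem:source} for this $r$. Let $\phi$ be smooth and nonincreasing with $\phi=1$ on $[0,\frac14]$ and $\phi=0$ on $[\frac13,\infty)$. We set
\[
  \hat U=\big(U-U|_{\rho=h/4}\big)_+,\qquad
  \hat b=\phi(\rho/h)\,b,\qquad
  m=-h^{-1}\phi'(\rho/h)\,(r/\rho)^{n-1}.
\]
Then $0\le m\le CL$ and $\int m\dx=2Lh^n$. Since $\Div\hat b=-\phi\,\partial_\tau U+Mm/(\omega r^{n-1})$, Lemma~\ref{lem:source}\,(iii) yields
\begin{equation}\label{source-eq}
  \big|\partial_\tau\hat U+\Div\hat b-\tau_+^\beta m\big|\le Cr.
\end{equation}
We define
\begin{gather*}
  d=\sum_ke_k\hat U(x-x_k,\tau_k-t),\qquad
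  z_d=\sum_ke_k\otimes\hat b(x-x_k,\tau_k-t),\\
  f_d=\sum_ke_k(\tau_k-t)_+^\beta\,m(x-x_k).
\end{gather*}
Each term is supported in its own cell, so \eqref{source-eq} gives $|\partial_td-\Div z_d+f_d|\le Cr$. Moreover $|d|\le Ch^{-4}$. Since $\hat U$ is radially nonincreasing, also $\|Dd(t)\|(Q)\le Ch^{-5}$. This is the asserted bound, with $C_0=10(2n+11)+1$.

\emph{Step 3: Averaging.}
The mean value of $f_d$ over $P$ is the Riemann sum
\[
  f_P(t)=\frac1I\sum_{i=1}^I(i/I-t)_+^\beta\,g(x_P,i/I).
\]
The integrand has variation at most $CL$ in $\tau$, so $|f_P-\tilde f|\le CL/K\le\delta$ on $P$. Let $F_l$ be the average of $F_0:=f_P-f_d$ over the first $l$ variables in $P$, so that $F_n=0$. Let the $l$-th column of $\xi$ be the primitive of $F_{l-1}-F_l$ in the $l$-th variable that vanishes on the two corresponding faces of $P$. Then $\xi$ is smooth in $P$, has zero normal component on $\partial P$, and satisfies
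\[
  \Div\xi=f_P-f_d,\qquad|\xi|\le CL/K\le\delta.
\]

\emph{Step 4: Leading the flux around the sources.}
We modify $\eta:=\zeta+\xi$ in each ball $B_{r_2}(x_k)$. Write $x=x_k+\rho\vartheta$ with $|\vartheta|=1$, and split the rows of $\eta$ into radial and tangential parts. Put $\tilde\eta=0$ for $\rho<r_1$. For $r_1<\rho<r_2$ put
\[
  \tilde\eta(x)=\Big(\frac\varrho\rho\Big)^{n-1}\eta^{\rm rad}(x_k+\varrho\vartheta)+\frac{\eta^{\rm tan}(x_k+\varrho\vartheta)}{1-\delta},
  \qquad
  \varrho^{n-1}:=\frac{\rho^{n-1}-r_1^{n-1}}{1-\delta}.
\]
Outside the balls put $\tilde\eta=\eta$. We have $\varrho\le\rho$, with $\varrho=0$ at $\rho=r_1$ and $\varrho=r_2$ at $\rho=r_2$. Hence the normal component of $\tilde\eta$ does not jump across either sphere. In the annulus, polar coordinates give
\[
  \Div\tilde\eta(x)=\frac{\varrho}{(1-\delta)\rho}\,(\Div\eta)(x_k+\varrho\vartheta).
\]
Since $f_d=0$ in the balls, we have $|\Div\tilde\eta|\le C$ there. Everywhere, $|\tilde\eta|\le\sup|\eta|/(1-\delta)$.

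\emph{Step 5: The estimates.}
Let $z=\tilde\eta+z_d$. Outside the balls $B_{r_2}(x_k)$, the expression $\partial_tw-\Div z$ differs from $f-f_P$ by at most $Cr$. It is therefore bounded by $C\delta$ for $t\ge2\delta^2$ and by $C$ otherwise. In the balls it is bounded by $C$. This proves the first part of \eqref{cube-est}.

Outside the smaller balls $B_{r_1}(x_k)$ we have $|z_d|\le\delta$ and $|\nabla d|\le\delta$. If $p=1$, this gives $|z|\le\frac{1-2\delta}{1-\delta}+\delta\le1$ there. Inside these balls $z=z_d$, so that $|z|\le1$ and \eqref{calib} follow from the explicit form of $U$.

For the second part of \eqref{cube-est} we distinguish three regions. Outside the balls $B_{r_2}(x_k)$ we have $|z-\zeta|+|\nabla w-D\varphi|\le3\delta$, and $\Gamma$ is locally Lipschitz. In the annuli, $z$ and $\nabla w$ are bounded by $C$. In $B_{r_1}(x_k)$ we have $\Gamma(\nabla d,z)=0$, so $\Gamma(\nabla w,z)\le2|D\varphi|^p$ by \eqref{gap-sum}. The last two regions have measure at most $C\delta^2$, and the claim follows.
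\end{proof}

\subsection{Summation over the scales}\label{sec:sum}

Let $(\varphi_\theta,\zeta_\theta)$, $\theta\in[0,1]$, be smooth on $\R^n\times(0,T]$. We assume that $\varphi_\theta(t)$ has compact support in $\Omega$, locally uniformly in $t$, that $\zeta_\theta(t)$ is admissible, and that
\begin{equation}\label{forced}
  f:=\partial_t\varphi_\theta-\Div\zeta_\theta\ \mbox{ does not depend on }\theta,
  \qquad
  \int_0^T\!\!\int_{\R^n}\Gamma(D\varphi_\theta,\zeta_\theta)\dx\dt<\infty.
\end{equation}
Let $R_j\subset\Omega$ be pairwise disjoint sets, each a finite union of disjoint open cubes of side $\ell_j$. Let $T_j\downarrow0$ be times such that $f=0$ on $R_j$ for $t\ge T_j$. We set
\[
  A_j:=(T_j\ell_j^{-p})^{\frac1{2-p}},\qquad E_j:=A_j^2|R_j|.
\]
By \emph{rescaling} a cube of $R_j$ we mean measuring $x$, $t$, $\varphi_\theta$, $\zeta_\theta$ and $f$ in the units $\ell_j$, $T_j$, $A_j$, $(A_j/\ell_j)^{p-1}$ and $A_j/T_j$, respectively. This preserves the equation in \eqref{forced}.

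\begin{lemma}\label{lem:glue}
Let $1\le p\le p_1$ and $\delta_j\to0$, and assume the following.
\begin{enumerate}
\item[(a)] For large $j$, the conditions \eqref{hyp-f} and \eqref{hyp-zeta} hold after rescaling on every cube of $R_j$, with $\delta=\delta_j$ and a fixed $\Lambda$.
\item[(b)] $\sum_j(E_j+E_j^{1/2})\delta_j<\infty$.
\item[(c)] For every $j_0$, the $L^2$-norm of $f(t)$ outside $\bigcup_{j\ge j_0}R_j$ is bounded on $(0,T]$.
\end{enumerate}
Then there is a map $d$ such that $\varphi_\theta+d$ is an approximate solution for every $\theta$. It vanishes outside $\bigcup_jR_j$, its restriction to $R_j$ has compact support in $R_j$ and belongs to $C([0,T];L^2)$, and
\begin{equation}\label{d-bound}
  |d|\le A_j\delta_j^{-C_0}\ \mbox{ on }R_j,
  \qquad
  \|Dd(t)\|(R_j)\le A_j\delta_j^{-C_0}|R_j|/\ell_j.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:cube} in every cube of $R_j$ for $j\ge j_0$ and $t\le T_j$, where $j_0$ is large. Elsewhere we put $d=0$ and $z=\zeta_\theta$. On each interval $[t,T]$ with $t>0$ only finitely many cubes are affected. Hence $z(t)$ is admissible and $w=\varphi_\theta+d$ is locally Lipschitz with values in $H$.

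We have $\G(w,z)\le\int\Gamma(\nabla w,z)\dx$. For $p>1$ this is an integration by parts, and for $p=1$ we also use the triangle inequality and \eqref{calib}. After scaling back, \eqref{cube-est} shows that the modification in $R_j$ adds at most
\[
  C\delta_j(A_j/\ell_j)^p|R_j|T_j=CE_j\delta_j
\]
to the integral in \eqref{forced}. It also shows that $\int_0^T\|\partial_tw-\Div z\|_{L^2(R_j)}\dt\le CE_j^{1/2}\delta_j$. The claim follows from (b) and (c).
\end{proof}

\section{Uniqueness and non-uniqueness}

We now state the main results. Recall that $N\ge2$ and that solutions are understood in the sense of Definition~\ref{def:sol}.

\begin{theorem}\label{thm:main}
Let $\Omega=\R^n$, $n\ge3$ and $p=1$. There is $u_o\in C^\infty(\R^n,\R^N)$ with
\[
  |D^ku_o(x)|\le C_k(1+|x|)^{-n/2}\log^{C}(2+|x|)\qquad\mbox{for all }k\ge0,
\]
and there are bounded solutions $u_\theta$, $\theta\in[0,1]$, that have the initial values $u_o$ in $L^q$ for every $2<q<\infty$. For some $c>0$ they satisfy
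\begin{equation}\label{distinct}
  \lim_{t\downarrow0}\|u_\theta(t)-u_{\theta'}(t)\|_2=c\,|\theta-\theta'|.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:p}
Let $\Omega=\R^n$, $n\ge3$ and $2<q<\infty$. There is $p_0=p_0(n,q)>1$ with the following property. For every $1<p<p_0$ there are $u_o\in C^\infty(\R^n,\R^N)$, with $D^ku_o\in L^q\cap L^\infty$ for all $k\ge0$, and pairwise distinct bounded solutions $u_\theta$, $\theta\in[0,1]$, with the initial values $u_o$ in $L^q$.
\end{theorem}

\begin{theorem}\label{thm:class}
Let $n\ge2$, $p=1$ and $1\le q<\infty$. Solutions are uniquely determined by their initial values in $L^q$ if and only if either $q=2$, or $q>2$ and $\Omega$ is $\R^2$ or bounded. In all other cases, the initial values that admit a continuum of solutions are dense in $L^q$, and for small $t>0$ the map $\Sg_t$ has no continuous extension from $L^2\cap L^q$ to $L^q$.
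\end{theorem}

Subsection~\ref{sec:unique} contains the short proof of the uniqueness statements. In Subsection~\ref{sec:profile} we construct the profile of the wave. Theorems~\ref{thm:main} and~\ref{thm:class} are proved in Subsection~\ref{sec:TV}, and Theorem~\ref{thm:p} in Subsection~\ref{sec:p}.

\subsection{The cases of uniqueness}\label{sec:unique}

If $q=2$, or if $q>2$ and $\Omega$ is bounded, the initial values are attained in $L^2$ and contractivity applies. Let $\Omega=\R^2$ and $q>2$. Let $u,v$ be solutions with the same initial values and put $w=u-v$. For $\eta\in C_0^\infty(\R^2)$ with $0\le\eta\le1$, the product rule gives
\[
  \F_1(u-\eta^2w)+\F_1(v+\eta^2w)\le\F_1(u)+\F_1(v)+4\int\eta|D\eta||w|\dx.
\]
Using these two comparison maps in \eqref{VI} and adding, we obtain
\[
  \tfrac12\tfrac{\mathrm d}{\mathrm dt}\|\eta w\|_2^2\le4\|\eta w\|_2\|D\eta\|_2,
  \qquad\mbox{hence}\qquad
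  \|\eta w(t)\|_2\le4t\|D\eta\|_2.
\]
In the plane there are such $\eta$ that equal one on a given disc and have arbitrarily small $\|D\eta\|_2$. Thus $w=0$.

\subsection{An auxiliary result on spiral profiles}\label{sec:profile}

\begin{lemma}\label{lem:profile}
There is a function $c\ge0$ on $[0,\infty)$, positive exactly on $(1,2)$, all of whose positive powers are smooth, with the following property. For every $\alpha\le\frac12$ close to $\frac12$ there are $\mu\in\C$ and smooth functions $\Psi,y\colon[0,\infty)\to\C$ of the variable $\sigma$ with
\begin{equation}\label{profile}
  \Psi'=\mu cy,\qquad y'=\alpha\Psi+\sigma\Psi'.
\end{equation}
They satisfy $\Psi=1$ and $y=\alpha\sigma$ on $[0,1]$, $\Psi=0$ on $[2,\infty)$, and $y\ne0$ on $(0,\infty)$. If $\alpha=\frac12$, then $\mu=i$. If $\alpha<\frac12$, then $\re\mu>0$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth with $\vartheta=0$ on $[0,1]$, $\vartheta'>0$ on $(1,2)$ and $\vartheta=\pi$ on $[2,\infty)$. We require $\vartheta=e^{-1/(\sigma-1)}$ and $\pi-\vartheta=e^{-1/(2-\sigma)}$ near the respective ends of $(1,2)$. Put
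\[
  c=\frac{\vartheta'}\sigma+\frac{\sin\vartheta}{\sigma^2},
  \qquad
  \Phi(\sigma)=\exp\int_1^\sigma\frac{1+e^{i\vartheta(s)}}{2s}\dd s.
\]
Near the two ends, $c$ is the product of $\vartheta'$ and a smooth positive function, so its positive powers are smooth. Let $\Psi=\Phi'$ and $y=\sigma\Phi'-\frac12\Phi=\frac12e^{i\vartheta}\Phi$. Then
\[
  \Psi'=\Big(\frac{e^{2i\vartheta}-1}{4\sigma^2}+\frac{i\vartheta'e^{i\vartheta}}{2\sigma}\Big)\Phi=icy.
\]
This settles the case $\alpha=\frac12$.

For general $\alpha$ and $\mu$ we solve the linear system \eqref{profile} with the prescribed values on $[0,1]$. The value $\Psi(2)$ is continuous in $(\alpha,\mu)$ and entire in $\mu$. It equals one for $\mu=0$ and zero at $(\frac12,i)$. By Hurwitz's theorem it has a zero $\mu(\alpha)$ with $\mu(\alpha)\to i$ as $\alpha\to\frac12$. For this choice $\Psi=0$ and $y$ is constant on $[2,\infty)$, and $y\ne0$ on $(0,\infty)$ by continuity. Finally, an integration by parts gives
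\[
  \re\mu\int_0^\infty c|y|^2\dd\sigma=-\re\int_0^\infty\overline{y'}\,\Psi\dd\sigma=\big(\tfrac12-\alpha\big)\int_0^\infty|\Psi|^2\dd\sigma.\qedhere
\]
\end{proof}

We use the profile as follows. For $x'\in\R^m$ and a positive function $\lambda(t)$, put $\sigma=|x'|^m/\lambda^m$ and
\begin{equation}\label{wave}
  \psi=\lambda^{-m\alpha}\Psi(\sigma),
  \qquad
  Y=-\lambda'\lambda^{-m\alpha-1}\,\frac{y(\sigma)}\sigma\otimes x'.
\end{equation}
These maps are smooth. Since $\Div(\sigma^{-1}y\otimes x')=my'$, the second equation in \eqref{profile} says that $\partial_t\psi=\Div Y$.

\subsection{Non-uniqueness for the total variation flow}\label{sec:TV}

Let $p=1$ and $\alpha=\frac12$. We treat two cases at once, with a large parameter $s$.

In \emph{Case I}, $\Omega=\R^n$ and $n\ge3$. We take $m=n$, $x'=x$, $\lambda=2^s$ and $\eta=\tilde\eta=1$.

In \emph{Case II}, $\Omega$ is arbitrary. After a translation and a scaling we may assume that $[-1,1]^n\subset\Omega$. We take $m=1$, $x'=(x_1,0,\dots,0)$ and $\lambda=2^{-s}$. We choose functions $\eta\not\equiv0$ and $\tilde\eta$ of $(x_2,\dots,x_n)$ in $C_0^\infty((-1,1)^{n-1})$, with values in $[0,1]$ and with $\tilde\eta=1$ on the support of $\eta$.

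In both cases we link $s$ to the time by
\[
  t=s^3\lambda^{1-m/2}.
\]
For small $T$ this defines a decreasing function $s(t)$ on $(0,T]$. It tends to infinity as $t\downarrow0$, is comparable to $|\log t|$, and satisfies $|s^{(k)}(t)|\le C_kt^{-k}$ for $k\ge1$.

Let $\psi$ and $Y$ be the maps \eqref{wave} multiplied by $\eta$. Then $\partial_t\psi=\Div Y$, the norm $\|\psi(t)\|_2$ is a positive constant, and
\[
  |Y|\le C\lambda^{1-m/2}/t=Cs^{-3}.
\]
Choose $\chi\in C_0^\infty((\frac12,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. We define
\[
  Z=\tilde\eta\,\chi(\sigma)\,\frac{iy(\sigma)}{|y(\sigma)|}\otimes\frac{x'}{|x'|},
  \qquad
  \varphi_\theta=\theta\psi,
  \qquad
  \zeta_\theta=(1-s^{-5})Z+\theta Y.
\]
The force $f=-(1-s^{-5})\Div Z$ does not depend on $\theta$. The decisive fact is that $Z\cdot Y=0$. It gives $|\zeta_\theta|^2\le(1-s^{-5})^2+Cs^{-6}$, so for small $T$
\begin{equation}\label{slack}
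  |\zeta_\theta|\le1-\tfrac12s^{-5}\ \mbox{ everywhere},\qquad|\zeta_\theta|\le\tfrac12\ \mbox{ where }Z=0.
\end{equation}
Let $D'\psi$ be the derivative with respect to $x'$. Since $\Psi'=icy$, we have $Z\cdot D\psi=|D'\psi|$ and $Y\cdot D\psi=0$. Moreover $\|D'\psi\|_1=C\lambda^{m/2-1}=Cs^3/t$. In Case~II the remaining derivatives of $\psi$ have $L^1$-norm at most $C\lambda^{1/2}$. Therefore
\[
  \int_{\R^n}\Gamma(D\varphi_\theta,\zeta_\theta)\dx\le\frac{C}{s^2t}+C.
\]
This is integrable on $(0,T)$, and \eqref{forced} holds.

Next we specify the data of Lemma~\ref{lem:glue}. In Case~I, $R_j$ consists of the cubes of side $\ell_j=2^j$ that tile $(-2^{j+1},2^{j+1})^n\setminus[-2^j,2^j]^n$. In Case~II, it consists of the cubes of side $\ell_j=2^{-j}$ that tile $\{2^{-j}<|x_1|<2^{1-j}\}\times(-1,1)^{n-1}$. We define $T_j$ by $s(T_j)=j-2$ and put $\delta_j=j^{-8}$. Then $A_j$ is comparable to $j^3\ell_j^{-m/2}$ and $E_j$ to $j^6$, so (b) holds.

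On $R_j$ we have $Z=0$ for $t\ge T_j$, and $Z\ne0$ only if $|s-j|\le C$. This gives \eqref{hyp-f} after rescaling. Together with \eqref{slack} it also gives $|\zeta_\theta|\le1-3\delta_j$ on $R_j$ for large $j$. For $t\le T_j$, the support of $\psi(t)$ meets $R_j$ only if $\lambda\ge\ell_j/4$. Hence
\[
  |D\psi|\le C\ell_j^{-m/2-1}\le CA_j/\ell_j,\qquad|\Div Y|=|\partial_t\psi|\le C/\ell_j\qquad\mbox{on }R_j\times(0,T_j].
\]
Thus (a) holds. Condition (c) holds because $f(t)$ vanishes a.e.\ outside $\bigcup_{j\ge j_0}R_j$ for small $t$.

Lemma~\ref{lem:glue} now yields $d$ such that $w_\theta=\theta\psi+d$ is an approximate solution for every $\theta$, with
\begin{equation}\label{d-final}
  |d|\le Cj^C\ell_j^{-m/2}\quad\mbox{on }R_j,\qquad|R_j|=C\ell_j^m.
\end{equation}
Let $2<q<\infty$ in Case~I and $1\le q<2$ in Case~II. Then the majorant in \eqref{d-final} belongs to $L^q$, so that $d(t)\to d(0)$ in $L^q$. Also $\|\psi(t)\|_q=C\lambda^{m/q-m/2}\to0$. For every $g\in H\cap L^q$, Lemma~\ref{lem:shadow} therefore provides solutions $u_\theta$ with the same initial values $d(0)+g$ in $L^q$. They satisfy
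\[
  \|u_\theta(t)-u_{\theta'}(t)-(\theta-\theta')\psi(t)\|_2\to0\qquad\mbox{as }t\downarrow0,
\]
which implies \eqref{distinct}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Cases I and II cover all situations not treated in Subsection~\ref{sec:unique}, and the maps $d(0)+g$ are dense in $L^q$. As $\tau\downarrow0$, the maps $u_\theta(\tau)\in L^2\cap L^q$ converge in $L^q$ to a limit that is independent of $\theta$, while $\Sg_tu_\theta(\tau)\to u_\theta(t)$ in $L^2$. Since $u_0(t)\ne u_1(t)$ for small $t$, there is no continuous extension of $\Sg_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Case~I, let $u_o=\phi*d(0)$, where $\phi$ is a standard mollifier supported in the unit ball. The bounds on $D^ku_o$ follow from \eqref{d-final}. By \eqref{d-bound}, the maps $d_j=d(0)\chi_{R_j}$ satisfy
\begin{equation}\label{mollify}
  \|\phi*d_j-d_j\|_2^2\le2\|d_j\|_\infty\,\|Dd_j\|(\R^n)\le2^{1-j}E_j\delta_j^{-2C_0}.
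\end{equation}
The right-hand side decays geometrically. Hence $g=u_o-d(0)$ belongs to $L^2\cap L^\infty$. With this choice of $g$, the solutions $u_\theta$ have the initial values $u_o$. They are bounded because $w_\theta+g$ is bounded.
\end{proof}

\begin{remark}
Let $\Omega$ be bounded and let $\F$ be a convex, lower semicontinuous functional on $H$ with $\F_1-C\le\F\le\F_1+C$. The first part of Lemma~\ref{lem:shadow} then holds for the gradient flow of $\F$, with $\G+2C$ in place of $\G$ in the proof. Since $L^2(\Omega)\subset L^q(\Omega)$ for $q<2$, non-uniqueness in these spaces carries over. This covers the relaxation of $\int_\Omega\sqrt{1+|Du|^2}\dx$, and hence the vectorial version of the problem of Lichnewsky and Temam \cite{LT}.
\end{remark}

\subsection{Non-uniqueness for the $p$-Laplace system}\label{sec:p}

In this subsection we prove Theorem~\ref{thm:p}. For $p>1$ some dissipation is unavoidable. We therefore use a profile with $\alpha<\frac12$ and choose a background map $\bar u$ for which the wave solves the linearized system.

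We fix $\nu>0$ so small that Lemma~\ref{lem:profile} applies to $\alpha=\frac12-\frac\nu n$ and
\begin{equation}\label{nu}
  \tfrac n2-(4+9C_0)\nu>\tfrac nq,\qquad(8+18C_0)\nu<1.
\end{equation}
Then $\gamma:=\frac n2-4\nu>1$. Since $\re\mu>0$, every $p>1$ sufficiently close to one satisfies
\[
  p\le p_1,\qquad p'\ge3,\qquad\kappa:=\gamma(2-p)-p>0,\qquad p|\im\mu|\le(2-p)|\mu|.
\]
By the last condition, the circle with centre $\frac p2\mu$ and radius $\frac{2-p}2|\mu|$ meets the positive real axis. Hence there are $e\in\C$ with $|e|=1$ and $a>0$ such that
\begin{equation}\label{circle}
  \tfrac p2\mu-\tfrac{2-p}2e^2\overline\mu=a.
\end{equation}

Let $\lambda=t^{-1/\kappa}$ for $0<t\le T=1$, and let $\psi$ and $Y$ be given by \eqref{wave} with $m=n$. With $\rho=|x|/\lambda$ we have
\[
  D\psi=\lambda^{-n\alpha-1}\,n\rho^{n-1}c\,\mu y\otimes\frac x{|x|},
  \qquad
  Y=\kappa^{-1}\lambda^{\kappa+1-n\alpha}\rho^{1-n}\,y\otimes\frac x{|x|},
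\]
where $c$ and $y$ are evaluated at $\sigma=\rho^n$. Let $\bar u$ be the radial map that vanishes for $\sigma\ge2$ and has the gradient
\[
  D\bar u=\lambda^{-\gamma-1}\big(\kappa na\rho^{2n-2}c\big)^{\frac1{2-p}}\,\frac{ey}{|y|}\otimes\frac x{|x|}.
\]
Put $Z=|D\bar u|^{p-2}D\bar u$. Since the positive powers of $c$ are smooth, $\lambda^\gamma\bar u$ and $\lambda^{(\gamma+1)(p-1)}Z$ are fixed smooth functions of $x/\lambda$ with compact support. We define
\[
  \varphi_\theta=\bar u+\theta\psi,\qquad\zeta_\theta=Z+\theta Y.
\]
The force is independent of $\theta$ and has the form
\[
  f=\partial_t\bar u-\Div Z=\lambda^{\kappa-\gamma}f_1(x/\lambda),
\]
where $f_1$ is smooth and supported in $\{\sigma\le2\}$.

The derivative of $A\mapsto|A|^{p-2}A$ at $A\in\C\setminus\{0\}$ in the direction $B$ equals
\[
  |A|^{p-2}\Big(\tfrac p2B-\tfrac{2-p}2\,\frac{A^2}{|A|^2}\,\overline B\Big).
\]
By \eqref{circle} and $(\gamma+1)(2-p)=\kappa+2$, the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ at $D\bar u$ therefore maps $D\psi$ to $Y$ wherever $c>0$. With $F(z)=\frac1{p'}|z|^{p'}$ this means
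\[
  D\bar u=DF(Z),\qquad D\psi=D^2F(Z)Y.
\]
Where $c=0$ these identities hold as well, since both sides vanish.

For all matrices $z,z'$ we have
\begin{equation}\label{cubic}
  \Gamma\big(DF(z)+D^2F(z)z',\,z+z'\big)\le C(|z|+|z'|)^{p'-3}|z'|^3.
\end{equation}
Indeed, both sides are continuous and $p'$-homogeneous, so it suffices to consider $|z|=1$ and small $z'$. Then the first argument is $DF(z+z')+O(|z'|^2)$. The function $\Gamma(\cdot,z+z')$ is smooth near $DF(z+z')$ and attains its minimum zero there. Hence the left-hand side is $O(|z'|^4)$.

In our situation,
\[
  |Z|+\lambda^{3\nu}|Y|\le C\lambda^{-(\gamma+1)(p-1)}(1+\rho)^{1-n}.
\]
Thus \eqref{cubic} yields
\[
  \int_{\R^n}\Gamma(D\varphi_\theta,\zeta_\theta)\dx\le C\lambda^{n-(\gamma+1)p-9\nu}=C\lambda^{-\nu}/t.
\]
This is integrable on $(0,1)$, and \eqref{forced} holds.

We take the sets $R_j$ of Case~I, define $T_j$ by $\lambda(T_j)=2^{j-2}$, and put $\delta_j=2^{-9\nu j}$. Then $A_j$ is a constant multiple of $2^{-\gamma j}$ and $E_j$ of $2^{8\nu j}$. This gives condition (b) of Lemma~\ref{lem:glue}. On $R_j$ we have $f=0$ for $t\ge T_j$. Everywhere,
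\begin{gather*}
  |D\varphi_\theta|\le C\lambda^{-\gamma-1},\qquad|\zeta_\theta|\le C\lambda^{-(\gamma+1)(p-1)},\qquad|\Div\zeta_\theta|\le C\lambda^{\kappa-\gamma},\\
  |\partial_t^kD^l_xf|\le C_{k,l}\,\lambda^{\kappa-\gamma-l}t^{-k}.
\end{gather*}
All these powers of $\lambda$ are negative, and $\lambda\ge2^{j-2}$ for $t\le T_j$. Hence (a) holds. Condition (c) holds because $f$ is bounded and the complement of $\bigcup_{j\ge j_0}R_j$ has finite measure.

We obtain approximate solutions $w_\theta=\bar u+\theta\psi+d$ with
\[
  |d|\le C\,2^{-j(\frac n2-(4+9C_0)\nu)}\qquad\mbox{on }R_j.
\]
By the first condition in \eqref{nu}, this majorant belongs to $L^q\cap L^\infty$, and $\bar u(t)$ and $\psi(t)$ tend to zero in $L^q$. Thus $w_\theta$ is bounded and $w_\theta(t)\to d(0)$ in $L^q$.

Let $u_o=\phi*d(0)$ as before. All its derivatives belong to $L^q\cap L^\infty$. By \eqref{mollify} and the second condition in \eqref{nu}, we have $g=u_o-d(0)\in L^2\cap L^\infty$. Lemma~\ref{lem:shadow} gives bounded solutions $u_\theta$ with the initial values $u_o$ in $L^q$. They are pairwise distinct, since
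\[
  \|u_\theta(t)-u_{\theta'}(t)-(\theta-\theta')\psi(t)\|_2\to0
  \qquad\mbox{and}\qquad
  \|\psi(t)\|_2=C\lambda^\nu\to\infty
\]
as $t\downarrow0$. Theorem~\ref{thm:p} is proved.\qed

\medskip\noindent
KEY WORDS AND PHRASES: Vectorial total variation flow, parabolic $p$-Laplace system, Cauchy problem, non-uniqueness.

\medskip\noindent
2020 MATHEMATICS SUBJECT CLASSIFICATION: 35A02, 35K45, 35K67, 35K92.

\end{document}
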